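# Near-Optimal Bounds for Parameterized Weighted Low-Rank Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted low-rank approximation asks, given a matrix $A$ and nonnegative weights $W$, for a rank-$k$ matrix $B$ minimizing $\sum_{a,b}W_{ab}^2(A_{ab}-B_{ab})^2$. It contains matrix completion and is NP-hard already for $k=1$. We study its complexity when $W$ is simple.

When $W$ has at most $r$ distinct rows and $r$ distinct columns, Razenshteyn, Song, and Woodruff [STOC'16] gave a $(1+\varepsilon)$-approximation in time $2^{\tilde O(rk^2/\varepsilon)}\cdot\mathrm{poly}(n)$, and a conditional lower bound of $2^{\Omega(r)}$.

We show that the factor $rk^2$ in this exponent is necessary and the factor $1/\varepsilon$ is not. We give a deterministic algorithm running in time $(rk/\varepsilon)^{O(rk^2)}\cdot\mathrm{poly}(n)$. Under the Exponential Time Hypothesis (ETH), its exponent is optimal up to a constant factor once $1/\varepsilon$ exceeds a fixed polynomial in $rk$. Moreover, time $2^{(rk^2)^{1-o(1)}}$ is needed even for an exponentially large approximation factor. Both lower bounds hold along the whole tradeoff between $r$ and $k$. They adapt the color coding embedding that Cohen-Addad, Karthik, Saulpic, and Schwiegelshohn introduced for Euclidean $k$-means.

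Finally, when $W$ only has rank $r$, we solve the problem to any additive accuracy in time $n^{O(r^2k^2)}$ times a polynomial in the bit length. This exponent is also optimal under ETH.

## 1 Introduction

Approximating a data matrix by one of low rank is a basic task in statistics and machine learning. When all entries are equally reliable, the singular value decomposition solves it. When some entries are noisier than others, or missing, the natural objective is weighted. Given $A$, a nonnegative matrix $W$ of the same shape, and an integer $k$, let
$$\mathrm{cost}(B)=\sum_{a,b}W_{ab}^2(A_{ab}-B_{ab})^2,\qquad \mathrm{OPT}=\inf_{\mathrm{rank}(B)\le k}\mathrm{cost}(B).$$
This problem has been studied for decades [GZ79, SJ03], and it is NP-hard even for $k=1$ [GG11].

Razenshteyn, Song, and Woodruff [RSW16] obtained algorithms for arbitrary $A$ by parameterizing the weights. Say that $W$ has *$r$ types* if it has at most $r$ distinct rows and at most $r$ distinct columns. This happens when rows and columns fall into a few groups, and the reliability of an entry depends only on its two groups. Their $(1+\varepsilon)$-approximation takes time $2^{\tilde O(rk^2/\varepsilon)}\cdot\mathrm{poly}(n)$ for $r$ types, and time $n^{O(rk^2/\varepsilon)}$ when $W$ has rank $r$. Under a hypothesis on random satisfiability, they also proved a lower bound of $2^{\Omega(r)}$ for $k=1$ and constant $\varepsilon$.

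That lower bound explains one of the three factors in the exponent. It is consistent with an algorithm that runs in time $2^{O(k)}\cdot\mathrm{poly}(n)$ for constant $r$ and $\varepsilon$, and it says nothing about the dependence on $\varepsilon$.

**Question 1.1.** *Is the exponent $rk^2/\varepsilon$ necessary for weighted low-rank approximation with $r$ types? If not, what is the right exponent?*

A lower bound answering this question must hold for every way of dividing the exponent among the parameters. Cohen-Addad, Karthik, Saulpic, and Schwiegelshohn [CKSS26] faced the same requirement for the exponent $k/\varepsilon$ of Euclidean $k$-means. They color the vertices of a hard graph, let one cluster serve a whole color class, and append color coordinates that keep the clusters aligned with the colors. Using fewer colors lowers the parameter at the price of a smaller gap. We carry this method over to low-rank approximation.

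### 1.1 Our Results

Below, $L$ is the bit length of the input. The infimum OPT need not be attained, so the input includes an additive tolerance $\delta>0$, written in binary.

**Theorem 1.2.** *Suppose that $W$ has $r$ types and $\varepsilon\le1/2$. A deterministic algorithm finds a rational matrix of rank at most $k$ and cost at most $(1+\varepsilon)\mathrm{OPT}+\delta$ in time $(rk/\varepsilon)^{O(rk^2)}L^{O(1)}$.*

The next two theorems show that this answers Question 1.1.

**Theorem 1.3** (Informal version of Theorem 4.1). *Under ETH, for every $\beta>0$, no algorithm running in time $2^{(rk^2)^{1-\beta}}L^{O(1)}$ approximates OPT for $r$ types within any constant factor. This holds along every tradeoff with $k\ge3$ and $r$ at least an absolute constant.*

**Theorem 1.4** (Informal version of Theorem 5.1). *Under ETH, no algorithm running in time $(1/\varepsilon)^{o(rk^2)}L^{O(1)}$ gives a $(1+\varepsilon)$-approximation for $r$ types. This holds along every tradeoff with $r\ge12$ and $1/\varepsilon\ge(rk)^C$, where $C$ is an absolute constant.*

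When $1/\varepsilon\ge(rk)^C$, the exponent $rk^2\log(rk/\varepsilon)$ of Theorem 1.2 is therefore optimal up to a constant factor. For larger $\varepsilon$, Theorem 1.3 shows that it is optimal up to a factor $(rk)^{o(1)}$.

The same methods determine the complexity of solving the problem to full accuracy when the weights only have low rank.

**Corollary 1.5.** *If $W$ has rank at most $r$, a matrix of rank at most $k$ and cost at most $\mathrm{OPT}+\delta$ can be found in time $n^{O(r^2k^2)}L^{O(1)}$. Under ETH there is $c>0$ such that time $O(L^{cr^2k^2})$ is impossible for every fixed $r\ge12$ and $k$ with $rk$ sufficiently large.*

To our knowledge, only an approximation scheme was previously known for constant $r$ and $k$. We do not determine the best exponent for rank-$r$ weights when $\varepsilon$ is moderately large. We also make no attempt to match the nearly linear dependence on the input size that [RSW16] achieve for $r$ types.

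### 1.2 Further Related Work

**Weighted Approximation.** Other algorithms relax the problem by adding a regularizer [BWZ19], by allowing additive error and larger rank [MMW21, BRW21], or by returning a matrix that is not itself of low rank [WY24].

**Matrix Completion.** Peeters [Pee96] proved NP-hardness of completion to rank three, and Shitov [Shi16] showed that this problem encodes arbitrary polynomial systems. Section 4.3 is a block version of such encodings. A recent preprint [Min26] gives an ETH lower bound for completion over finite fields whose exponent is quadratic in the treewidth of the pattern. These results do not concern patterns with few types.

**Quadratic Maps.** Barvinok [Bar93] and Grigoriev and Pasechnik [GP05] showed that systems built from few quadratic polynomials are tractable in any dimension. Our algorithm combines the latter result with projection onto leading singular vectors, a reduction familiar from clustering [CEMMP15].

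**Tradeoffs for Clustering.** The lower bound of [CKSS26] rests on a hypothesis about expanders. Karthik and Minzer [KM26] have since obtained such bounds under Almost ETH. Our reductions are deterministic and need only ETH.

### 1.3 Organization of the paper

Section 2 outlines the proofs, and Section 3 fixes notation and states the results that we cite. Sections 4 and 5 prove the two lower bounds. Section 6 gives the algorithms.

## 2 Our Techniques

### 2.1 Motivation and Technical Background

**Where $rk^2$ Comes From.** Write $B=UV^\top$. The cost is a polynomial of degree four in $(U,V)$. Its quartic part depends only on the $k\times k$ Gram matrices of the $r$ groups of rows of $U$ and of $V$. So the cost is a function of $O(rk^2)$ quadratic polynomials. The algorithm of [RSW16] sketches the problem down to $O(rk^2/\varepsilon)$ variables and pays exponentially in the number of variables. We pay exponentially only in the number of quadratic polynomials.

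**The Obstacle to a Lower Bound.** A direct reduction from satisfiability spends a constant number of types on each variable, and so proves only $2^{\Omega(r)}$. To reach $rk^2$, one type must carry about $k^2$ independent decisions. But all rows of a type have the same weights, so the weights cannot address these decisions separately.

**Embedding via Color Coding.** As in [CKSS26], we color the hard instance and let one component of the solution serve a whole color class. For us a component is one real number, so about $rk^2$ colors are available.

### 2.2 Proof Overview of Theorem 1.3

We color the variables and clauses of a formula at random. A color is a position in one of about $r$ unknown matrices of order about $k$. Each edge of the incidence graph becomes a short path between the colors of its endpoints, and each color carries only polylogarithmically many path vertices. The constraints then fall into polylogarithmically many shapes. Entrywise products check all constraints of one shape in one matrix at once.

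Low rank expresses ordinary matrix products. We recover entrywise products from them using progression-free sets, which is the source of the $o(1)$ in the theorem.

### 2.3 Proof Overview of Theorem 1.4

Here we trade the gap for the parameters. We color the $N$ variables with $D=\Theta(rk^2)$ colors and create an *item* for each assignment to a color class. Satisfiability becomes the question of whether a quadratic form of rank $O(D)$ vanishes at some distribution over the items. The form includes color coordinates, which force equal mass on all colors. The gap is $2^{-O(N/D)}/\mathrm{poly}(D)$.

We then give every item its own rows and columns, while all items share the same types. A constant number of additional types forces the part of the solution belonging to an item to be a scalar multiple of a prescribed pattern. The squares of these scalars are the masses, and the quartic part of the cost evaluates the form.

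For weights of rank $r$, we label $\Theta(r^2)$ types by pairs of colors, as the edges are labeled in [CKSS26]. The weight between two types is one plus their number of common colors. This matrix has rank $O(r)$, and its entrywise square detects when both colors agree.

## 3 Preliminaries

**Notations.** The matrices $A$ and $W$ are rational, and $n$ is the larger of their two dimensions. We assume $k\le n$. We write $\circ$ for the entrywise product, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm, and $\|\cdot\|_{\rm op}$ for the operator norm. The all-ones matrix is $J$.

In the lower bounds, a *$\phi$-approximation* need only output a number in $[\mathrm{OPT},\phi\cdot\mathrm{OPT}+\delta]$. An algorithm that outputs a matrix provides such a number by evaluating its cost.

We use ETH [IP01] through the following consequence of the sparsification lemma [IPZ01] and the standard linear-size reductions [Tov84, Sch78].

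**Fact 3.1.** *Under ETH there is $c_0>0$ such that neither of the following problems on $N$ variables can be solved in time $O(2^{c_0N})$.*

- *Sparse 3-SAT: every clause has at most three literals, and every variable occurs in at most three clauses.*
- *Sparse 1-in-3-SAT: there are at most $N$ clauses of three literals, and each must contain exactly one true literal.*

Under the randomized version of ETH, our lower bounds apply to randomized algorithms as well.

**Theorem 3.2** (Grigoriev and Pasechnik [GP05]). *Let $Q_1,\dots,Q_s$ be integer polynomials of degree at most two in $M$ variables, and let $p$ be an integer polynomial of degree at most two in $s$ variables. In time $(2M)^{O(s)}$ times a polynomial in the bit length of the coefficients, one can decide whether $p(Q_1(x),\dots,Q_s(x))=0$ has a real solution. If so, one can compute a real univariate representation of a solution within the same bound.*

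A real univariate representation gives the coordinates as rational functions of a specified real root of an integer polynomial. These coordinates have absolute value at most $2^{\mathrm{poly}(\text{size})}$. They can be approximated in time polynomial in the size and the number of bits requested [BPR06].

## 4 Conditional Lower Bound for Every Approximation Factor

**Theorem 4.1.** *Assume ETH. There is a constant $r_0$ with the following property. Let $r_t\ge r_0$ and $k_t\ge3$ be integer sequences, computable in time $\mathrm{poly}(t)$, with $t\le r_tk_t^2\le10t$ for all large $t$. Let $\beta>0$. Then no algorithm gives, for all $t$, a $2^{n/2}$-approximation on instances with $r_t$ types and target rank $k_t$ in time $2^{(r_tk_t^2)^{1-\beta}}L^{O(1)}$.*

We derive it from the following reduction.

**Theorem 4.2.** *There is a constant $r_0$ such that the following holds for every $\beta>0$ and all large $N$. Given a sparse 3-SAT formula on $N$ variables and integers $r\ge r_0$ and $k\ge3$ with $rk^2\ge N^{1+\beta}$, one can construct in time $\mathrm{poly}(N,r,k)$ an instance with $r$ types, target rank $k$, and $n\ge\sqrt N$, such that:*

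- ***Completeness:*** *If the formula is satisfiable, then $\mathrm{OPT}\le n^{O(1)}$.*
- ***Soundness:*** *Otherwise, $\mathrm{OPT}\ge2^n$.*

*Proof of Theorem 4.1.* We may take $\beta<1$ to be rational. Apply Theorem 4.2 with $(r_t,k_t)$ for $t=\lceil N^{1+\beta}\rceil$, and set $\delta=1$. For large $N$, a $2^{n/2}$-approximation distinguishes the two cases. The total time is $2^{O(N^{1-\beta^2})}$, contradicting Fact 3.1. ∎

The reduction passes through an intermediate problem. A *matrix system of order $\kappa$* has unknowns in $\mathbb R^{\kappa\times\kappa}$ and equations of the forms
$$X=G,\qquad Z=X+Y,\qquad Z=XY,$$
where $G$ is a given integer matrix. Its *size* is the number of unknowns plus the number of equations.

A *program* is a straight-line computation using matrix addition, subtraction, multiplication, and constant matrices. The requirement that a program output zero is a matrix system of size linear in the length of the program, with one unknown per step.

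### 4.1 Entrywise Products

We use Behrend's construction [Beh46]. The use of progression-free sets to remove unwanted cross terms is familiar from fast matrix multiplication [CW90].

**Lemma 4.3.** *For odd $\kappa$, one can construct in time $\mathrm{poly}(\kappa)$ a program of length $2^{O(1+\sqrt{\log\kappa})}$ that computes $P\circ Q$ from $P,Q\in\mathbb R^{\kappa\times\kappa}$. If the inputs have entries in $\{0,\pm1\}$, then all intermediate entries have absolute value at most $\kappa$.*

*Proof.* The case $\kappa=1$ is trivial. Otherwise, index rows and columns by $\mathbb Z_\kappa$.

*A partition of $\mathbb Z_\kappa$.* Let $h=\lceil\sqrt{\log_2\kappa}\rceil$ and $q=2^h$. Write each $y\in\{0,\dots,\kappa-1\}$ with $h$ digits in base $2q$. Classify $y$ by whether $y<\kappa/2$, by which of its digits are below $q$, and by the sum of the squares of its digits. There are $2^{O(h)}$ classes.

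Suppose that $y_1,y_2,y$ lie in one class and $y_1+y_2\equiv2y\pmod\kappa$. The first criterion gives $|y_1+y_2-2y|<\kappa$, so $y_1+y_2=2y$ in the integers. By the second, the same combination of the digits in any position has absolute value below $2q$, so the equality holds digit by digit. By the third, the three digit vectors lie on one sphere. Hence $y_1=y_2=y$.

*Moving entries.* Let $f:\mathbb Z_\kappa\to\{0,\dots,\kappa-1\}$. A program of length $O(\log\kappa)$ moves every entry of $P$ from $(x,y)$ to $(x+f(y),y)$. For each bit position $j$, it replaces $P$ by
$$P(I-D_j)+S^{2^j}PD_j,$$
where $S$ is the cyclic shift and $D_j$ is the diagonal matrix listing the $j$-th bits of $f$. Symmetrically, we can move $(x,y)$ to $(x,y+f(x))$. As $\kappa$ is odd, a permutation matrix moves $(x,y)$ to $(x,2y)$. Composing these moves realizes each of
$$(x,y)\mapsto(x-y,x),\qquad(x,y)\mapsto(x,x+y),\qquad(x,y)\mapsto(x-y,x+y),$$
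and their inverses.

*The product.* Fix a class, and let $E$ be its diagonal indicator matrix. Obtain $P'$ from $PE$ by the first move, and $Q'$ from $QE$ by the second. Then
$$(P'Q')[x-y,x+y]=\sum_{x'}(PE)[x',\,y+x'-x]\cdot(QE)[x',\,y-x'+x].$$
The two column indices on the right sum to $2y$. If $y$ is in the class, only $x'=x$ can contribute, and the sum equals $P[x,y]Q[x,y]$. Undoing the third move and multiplying on the right by $E$ therefore gives $(P\circ Q)E$. We add these matrices over all classes. The bound on intermediate entries follows from the construction. ∎

### 4.2 Embedding the Formula via Color Coding

Fix $m\ge1$ and an odd $\kappa$ with $N\le m\kappa^2\le2N^2$. The colors are the elements of $\mathcal C=\mathbb Z_m\times\mathbb Z_\kappa\times\mathbb Z_\kappa$. Let $\tau_1,\dots,\tau_b$, with $b=O(\log N)$, be the elements that have a power of two (below the modulus) in one coordinate and zeros elsewhere. Binary expansion writes each color as the sum of a specific subset of them.

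Let $\rho$ color the variables and clauses. For an edge $e=(v,C)$ of the incidence graph, expand $\rho(C)-\rho(v)$ in this way. Let $\rho_j(e)$ be $\rho(v)$ plus those terms of the expansion that have index at most $j$. Thus $\rho_0(e)=\rho(v)$ and $\rho_b(e)=\rho(C)$. This is the bit-fixing route of [VB81].

Introduce a real unknown $x_{e,j}$ of color $\rho_j(e)$ for $0\le j\le b$. For all edges $e$ at a variable $v$, identify $x_{e,0}$ with a single unknown $x_v$. Let $\sigma_e\in\{0,1\}$ be the value of $v$ that satisfies $C$. The *scalar system* is
$$x_{e,j}=x_{e,j-1}\quad\text{for all }e\text{ and }j\ge1,\qquad\quad\prod_{e\ni C}(x_{e,b}-\sigma_e)=0\quad\text{for all }C.\tag{1}$$

**Lemma 4.4.** *One can find in polynomial time a coloring under which every color is held by $O(\log^2N)$ unknowns.*

*Proof.* The incidence graph is bipartite of maximum degree three, so it splits into three matchings, each with at most $N$ edges. Choose $\rho$ uniformly at random. The difference $\rho(C)-\rho(v)$ is independent of $\rho(v)$, so each $\rho_j(e)$ is uniform. For fixed $j$, these colors are independent across the edges of a matching.

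For a matching $\mathcal M$, an index $j$, and a color $z$, let $Y_{\mathcal M,j,z}$ count the edges $e\in\mathcal M$ with $\rho_j(e)=z$. Then
$$\mathbb E\,2^{Y_{\mathcal M,j,z}}\le(1+1/|\mathcal C|)^N\le3.$$
The sum $\Phi$ of all the quantities $2^{Y_{\mathcal M,j,z}}$ thus has expectation at most $9(b+1)|\mathcal C|$.

Independence within a matching persists after some colors have been fixed, so conditional expectations of $\Phi$ can be computed in polynomial time. Fixing the colors one at a time gives $\Phi\le9(b+1)|\mathcal C|$. Then every $Y_{\mathcal M,j,z}$ is $O(\log N)$. Summing over $\mathcal M$ and $j$ proves the lemma. ∎

Number the unknowns of each color, and call the number of an unknown its *layer*. For each layer $\ell$ and each $\mu\in\mathbb Z_m$, create a matrix unknown $X_{\ell,\mu}$. Its entry $(x,y)$ stands for the scalar unknown of layer $\ell$ and color $(\mu,x,y)$, if there is one.

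A copy equation in (1) is located at the color of $x_{e,j-1}$. Its *shape* consists of its two layers and the difference of its two colors, which lies in $\{0,\tau_1,\dots,\tau_b\}$. A clause equation is located at $\rho(C)$. Its shape lists the layer and the value $\sigma_e$ of each factor. There are $O(\log^6N)$ shapes.

Fix a shape and $\mu$. Let the $0/1$ matrix $K$ mark the pairs $(x,y)$ such that an equation of this shape is located at $(\mu,x,y)$. Together, these equations say
$$K\circ(X_{\ell,\mu}-X')=0\qquad\text{or}\qquad K\circ(X_{\ell_1,\mu}-\sigma_1J)\circ\cdots\circ(X_{\ell_p,\mu}-\sigma_pJ)=0.\tag{2}$$
Here $p\le3$, and $X'$ is some $X_{\ell',\mu'}$ with its rows or columns cyclically shifted. By Lemma 4.3, the equations (2) become a matrix system $\mathcal S$ of order $\kappa$ and size $mN^{o(1)}$.

When $r$ is very small, we also need to trade size for order. We express copy constraints by a permutation, as in [GWC19].

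**Packing.** Given a system of order $\kappa$ with $s$ equations, create three slots $(e,1),(e,2),(e,3)$ for each equation $e$. They hold its unknowns in order of appearance, and some may be unused. Take one unknown $\mathbf X$ of order $3s\kappa$, with blocks indexed by the slots, and impose the following conditions.

1. $\mathbf X$ commutes with $\mathrm{diag}(1,\dots,3s)\otimes I_\kappa$. This makes it block diagonal.
2. $\mathbf X$ commutes with $\Sigma\otimes I_\kappa$, where the permutation matrix $\Sigma$ cycles through the slots of each original unknown and fixes unused slots. This makes the blocks of each original unknown equal.
3. The original equations hold in the diagonal blocks.

Condition 3 takes three identities, one for each kind of equation. For products, choose $0/1$ matrices $E_p$ such that $E_p\mathbf XE_p^\top$ moves block $(e,p)$ to slot $(e,1)$ for every product equation $e$ and erases the other diagonal blocks. Then require
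$$E_1\mathbf XE_1^\top=(E_2\mathbf XE_2^\top)(E_3\mathbf XE_3^\top).$$
Sums and constants are treated in the same way. The resulting *packed system* has order $3s\kappa$ and size $O(1)$.

### 4.3 Construction of the Instance

Take a matrix system of size $s$ and order $\kappa'\le k/3$. We build a partially specified matrix.

It has $k$ *frame rows* and $k$ *frame columns*, whose intersection is specified to be $I_k$. The other rows and columns come in blocks of $\kappa'$. Each block is labeled by a triple of $\kappa'\times\kappa'$ matrices, each a constant or an unknown. A row label is read as a $\kappa'\times k$ matrix and a column label as a $k\times\kappa'$ matrix, with zeros in the last $k-3\kappa'$ coordinates. The intended block between labels $u$ and $v$ is $u\cdot v=u_1v_1+u_2v_2+u_3v_3$.

Between a labeled block and the frame, we specify the constant parts of the label, including the trailing zeros.

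There is one row block $o=(I,0,-I)$. For each unknown $X$ there are four row blocks
$$f_X=(-I,X,0),\quad g_X=(X,0,-I),\quad h_X=(0,X,-I),\quad l_X=(I,X,-I),$$
and two column blocks $c_X=(I,I,X)$ and $d_X=(X,I,X)$. We specify
$$g_X\cdot c_X=0,\quad h_X\cdot c_X=0,\quad l_X\cdot c_X=I,\quad h_X\cdot d_X=0,\quad o\cdot d_X=0,\quad f_X\cdot d_X=0.\tag{3}$$
Each equation receives one column block $v$, as follows.

| Equation | Label of $v$ | Blocks specified to be zero |
|---|---|---|
| $X=G$ | $(I,I,G)$ | $h_X\cdot v$ |
| $Z=X+Y$ | $(Y,I,Z)$ | $f_Y\cdot v,\ h_Z\cdot v,\ l_X\cdot v$ |
| $Z=XY$ | $(Y,I,Z)$ | $f_Y\cdot v,\ h_Z\cdot v,\ g_X\cdot v$ |

On a specified entry, $A$ has the specified value and the weight is $\Omega=2^{n^{c'}}$, for a large constant $c'$. On every other entry, $A$ is zero and the weight is one. The matrix $W$ has $4s+5$ types.

It remains to choose the system.

**Case $r\ge N^{\beta/2}$.** Let $\kappa$ be the largest odd integer not exceeding $\min(k/3,N)$, and let $m=\lceil N/\kappa^2\rceil$. Then $m\le1+81N/k^2\le1+81rN^{-\beta}$. So $\mathcal S$ has size $mN^{o(1)}=o(r)$, and we use $\mathcal S$ itself.

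**Case $r<N^{\beta/2}$.** Now $k>N^{1/2+\beta/4}$. Take $m=1$ and the smallest odd $\kappa\ge\sqrt N$, and use the packed version of $\mathcal S$. Its order is $N^{1/2+o(1)}\le k/3$. The number of types is at most an absolute constant, which we take as $r_0$.

In both cases $n\ge m\kappa\ge\sqrt N$.

### 4.4 Completeness Analysis

A satisfying assignment gives a $0/1$ solution of (1). Set all unused entries and slots to zero. By Lemma 4.3, this extends to a solution of $\mathcal S$, and of its packed version, with entries bounded by $n^{O(1)}$.

Substitute this solution into the labels, and label the frame by $I_k$. The products of row and column labels form a matrix of rank at most $k$ that agrees with every specified entry. Its other entries are bounded by $n^{O(1)}$, and so is its cost.

### 4.5 Soundness Analysis

Suppose that $B$ has rank at most $k$ and cost below $2^n$. Its entries have absolute value at most $2^n$, and every specified entry is correct up to $\eta=2^n/\Omega$.

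Write $P\approx Q$ if the entries of $P-Q$ are at most $\eta2^{n^c}$ in absolute value. Here $c$ is a constant independent of $\Omega$, which we increase a bounded number of times. We take $c'$ larger than its final value.

Let $B_0\approx I_k$ be the frame block. Let $B^{\rm col}$ and $B^{\rm row}$ consist of the frame columns and the frame rows of $B$. Since $B_0$ is invertible and $B$ has rank at most $k$,
$$B=B^{\rm col}B_0^{-1}B^{\rm row}\approx B^{\rm col}B^{\rm row}.$$
Thus $B^{\rm col}$ and $B^{\rm row}$ assign a value to every position of every label. The constant positions are approximately correct, and every specified product holds approximately.

Define $X$ to be the third position of $c_X$. Reading (3) from left to right shows that each occurrence of $X$ in $g_X,h_X,l_X,d_X,f_X$ is approximately $X$. The table then shows that every equation of the system holds approximately.

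If the system was packed, condition 1 makes the off-diagonal blocks of $\mathbf X$ approximately zero, and condition 2 makes the copies of each unknown approximately equal. Condition 3 then gives an approximate solution of $\mathcal S$.

Now run the programs for (2) exactly on the resulting matrices $X_{\ell,\mu}$, and compare each step with the value of its unknown. All those values have entries at most $2^n$. So, as long as the largest discrepancy is at most one, a step multiplies it by $2^{O(n)}$ and adds the error of one equation. There are $n^{O(1)}$ steps. Hence (2), and with it (1), holds approximately.

Every clause $C$ therefore has an edge $e=(v,C)$ with $|x_{e,b}-\sigma_e|<1/4$. Also $|x_v-x_{e,b}|<1/4$. Rounding each $x_v$ to the nearer of $0$ and $1$ satisfies the formula. This proves Theorem 4.2. ∎

## 5 Conditional Lower Bound for High Accuracy

We treat two models together. In the *type model*, $W$ has $r$ types and we put $d=r$. In the *rank model*, $W$ has rank at most $r$ and we put $d=r^2$.

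**Theorem 5.1.** *Assume ETH. There are constants $c,C>0$ such that the following holds in either model. Let $r\ge12$, $k\ge1$, and $\ell$ be integer functions of $t$, computable in time $\mathrm{poly}(t)$, and put $\varepsilon=2^{-\ell}$. Suppose that for all large $t$,*
$$dk^2\ge C,\qquad\ell\ge C\log_2(rk),\qquad t\le dk^2\ell\le10t.$$
*Then no algorithm gives, for all $t$, a $(1+\varepsilon)$-approximation on instances with parameters $r$ and $k$ in time $O\big((L/\varepsilon)^{cdk^2}\big)$.*

**Theorem 5.2.** *There is an integer constant $c_1$ such that the following holds in either model. Let a sparse 1-in-3-SAT formula on $N$ variables be given, together with $r\ge12$ and $k\ge1$ such that $dk^2$ is sufficiently large. Put $\Lambda=dk\cdot2^{N/(dk^2)}$. In time $\Lambda^{c_1}$ one can construct an instance $(A,W,k,\delta)$ with parameter $r$, and a number $\tau\ge0$, such that:*

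- ***Completeness:*** *If the formula is satisfiable, then $\mathrm{OPT}\le\tau$.*
- ***Soundness:*** *Otherwise, $\mathrm{OPT}>(1+\Lambda^{-c_1})\tau+\delta$.*

*Proof of Theorem 5.1.* Take $t=2c_1N$ and $C\ge4c_1$. Then $N/(dk^2)\le\ell/(2c_1)$ and $dk\le(rk)^2\le2^{\ell/(2c_1)}$. Hence $L\le\Lambda^{c_1}\le1/\varepsilon$, and a $(1+\varepsilon)$-approximation decides the formula.

The reduction takes time at most $2^\ell\le2^{20c_1N/C}$. The assumed algorithm takes time $O(2^{2cdk^2\ell})=O(2^{40cc_1N})$. For large $C$ and small $c$, this contradicts Fact 3.1. ∎

### 5.1 Embedding the Formula via Color Coding

Let $u=r-7$ in the type model. In the rank model, let $g=\lfloor(r-8)/2\rfloor\ge2$ and $u=(g-1)^2$. Put
$$D=\left\lfloor\frac{uk(k+1)/2-2}{5}\right\rfloor=\Theta(dk^2),\qquad h=\lceil N/D\rceil.$$
Note that $2^h\le\Lambda^{O(1)}$.

Color the variables with $D$ colors, and likewise the clauses, so that each color class has at most $h$ members. Any such coloring will do. An *item* $s$ consists of a color $i(s)$ and an assignment to the variables of that color. Give the items of each color distinct numbers $\lambda_s\in\{0,\dots,2^h-1\}$.

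We record clauses as digits, following [PW10]. Define $y_s\in\mathbb Z^D$ by writing its $j$-th coordinate in base four, with one digit for each clause of color $j$. The digit counts the literals of the clause that $s$ makes true. Let $y^*$ have all these digits equal to one. No carries occur, so a choice of one item per color satisfies the formula exactly when the chosen vectors $y_s$ sum to $y^*$.

With $i=i(s)$, put $a_s=D\mathbf e_i-\mathbf 1$ and $b_s=Dy_s-y^*$. Define vectors in $\mathbb Z^{5D}$ by
$$p_s=(a_s,\ b_s,\ \lambda_s^2\mathbf e_i,\ \lambda_s\mathbf e_i,\ \mathbf e_i),\qquad q_s=(a_s,\ b_s,\ \mathbf e_i,\ -2\lambda_s\mathbf e_i,\ \lambda_s^2\mathbf e_i).$$
For a nonnegative vector $z$ indexed by the items, let $|z|=\sum_sz_s$ and
$$F(z)=\sum_{s,s'}z_sz_{s'}\langle p_s,q_{s'}\rangle=\Big\|\sum_sz_sa_s\Big\|^2+\Big\|\sum_sz_sb_s\Big\|^2+\sum_{i(s)=i(s')}z_sz_{s'}(\lambda_s-\lambda_{s'})^2.$$
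The first term balances the colors and the second checks the clauses. The third selects one item in each color, in the manner of [MS65].

**Lemma 5.3.** *If the formula is satisfiable, then $F(z)=0$ for some $z\ge0$ with $|z|=1$. Otherwise, $F(z)\ge\Lambda^{-O(1)}$ for all such $z$.*

*Proof.* For the first claim, put mass $1/D$ on each item of a satisfying assignment.

Conversely, suppose that $F(z)\le\zeta^2$ with $\zeta\le1/2$. All three terms are nonnegative. By the first, each color has mass within $\zeta/D$ of $1/D$. Its heaviest item $s_i$ therefore has mass at least $1/(2D2^h)$. By the third term, the other items of that color have total mass at most $2D2^h\zeta^2$.

So $z$ is within $\zeta\Lambda^{O(1)}$, in $\ell_1$ distance, of the uniform distribution on $s_1,\dots,s_D$. By the second term, the integer vector $\sum_iy_{s_i}-y^*$ has norm at most $\zeta\Lambda^{O(1)}$. For a suitable $\zeta=\Lambda^{-O(1)}$ it must vanish, and the formula is satisfiable. ∎

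### 5.2 Writing the Form with Gram Matrices

We define a set of *data classes* and weights $\omega_{ij}$ between them.

- In the type model there are $u$ classes. We set $\omega_{ii}=2$, and $\omega_{ij}=1$ for $i\ne j$.
- In the rank model the classes are the pairs $i=(i_1,i_2)\in[g]^2$. We set $\omega_{ij}=1+[i_1=j_1]+[i_2=j_2]$.

Call a symmetric integer matrix $G$ *dominant* if $G_{aa}\ge\sum_{b\ne a}|G_{ab}|$ for all $a$. Then $G=M^\top M$ for an explicit matrix $M$ with at most $\mathrm{tr}\,G$ rows, each of the form $\mathbf e_a$ or $\mathbf e_a\pm\mathbf e_b$. We call $M$ a *root* of $G$.

**Lemma 5.4.** *One can construct dominant $k\times k$ matrices $P_{s,i}$ and $Q_{s,i}$ with entries bounded by $\Lambda^{O(1)}$, and integers $0\le\alpha_0\le\Lambda^{O(1)}$ and $\alpha_1\in\{4,6\}$, such that for all items $s,s'$,*
$$\sum_{i,j}(\omega_{ij}^2-1)\langle P_{s,i},Q_{s',j}\rangle=\alpha_0+\alpha_1\langle p_s,q_{s'}\rangle.$$

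*Proof.* A family of $u$ symmetric matrices has $uk(k+1)/2\ge5D+2$ free positions, at least two of them diagonal. Reserve two diagonal positions and choose $5D$ others.

Write $p_s$ into the chosen positions of a family $\hat P_s$. Write $q_s$ into those of a family $\hat Q_s$, doubling the entries that land on a diagonal. Use the first reserved position to make the total trace of $\hat P_s$ zero, and the second to do the same for $\hat Q_s$. All other entries are zero. Then
$$\sum_i\langle\hat P_{s,i},\hat Q_{s',i}\rangle=2\langle p_s,q_{s'}\rangle.$$

In the type model, $\omega_{ij}^2-1=3[i=j]$. So the sum in the lemma, taken over the families $\hat P$ and $\hat Q$, equals $6\langle p_s,q_{s'}\rangle$.

In the rank model,
$$\omega_{ij}^2-1=3[i_1=j_1]+3[i_2=j_2]+2[i=j].$$
Place both families on $[g-1]^2$. Extend $\hat Q_s$ by zeros, and extend $\hat P_s$ so that every row and column of the $g\times g$ array sums to the zero matrix. Both total traces remain zero. The first two terms above now contribute nothing, and the sum equals $4\langle p_s,q_{s'}\rangle$.

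Finally, add $\nu I$ to every matrix, with one integer $\nu\le\Lambda^{O(1)}$ large enough to make them all dominant. The symmetric matrix $(\omega_{ij}^2-1)$ has constant row sums, and the total traces vanish. So this adds only the constant $\alpha_0=k\nu^2\sum_{i,j}(\omega_{ij}^2-1)$. ∎

### 5.3 Forcing a Matrix to Be Scalar

A constant number of subspaces can be preserved only by scalar maps. This is classical [GP70], and we need a quantitative form. In $\mathbb R^k$, define:

- $\mathcal L_1$ and $\mathcal L_2$, spanned by the $\mathbf e_j$ with $j$ odd and $j$ even, respectively;
- $\mathcal L_3$ and $\mathcal L_4$, spanned by the $\mathbf e_j+\mathbf e_{j+1}$ with $j<k$ odd and $j<k$ even, respectively;
- $\mathcal L_5$, spanned by $\mathbf e_1$.

Let $\Pi_f$ be the orthogonal projector onto $\mathcal L_f^\perp$. Its entries lie in $\frac12\mathbb Z$. Also put $\Pi_0=I$.

**Lemma 5.5.** *If $\|(I-\Pi_f)X\Pi_f\|\le\eta$ for $f=1,\dots,5$, then $\|X-X_{11}I\|\le5k^{3/2}\eta$.*

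*Proof.* Let $w_j$ be the $j$-th row of $X-X_{11}I$. For $x\in\mathcal L_f$, the vector $\sum_jx_jw_j$ is within $\eta\|x\|$ of $\mathcal L_f$. Taking $f=5$ gives $\|w_1\|\le\eta$.

Taking $f=1,2$ shows that the part of $w_j$ on coordinates of parity opposite to $j$ has norm at most $\eta$. The vector $w_j+w_{j+1}$ is within $\sqrt2\eta$ of $\mathcal L_3$ or $\mathcal L_4$. Vectors in those spaces have odd and even parts of equal norm, so the norms of the two parts of $w_j+w_{j+1}$ differ by at most $2\eta$.

The part with the parity of $j+1$ has norm at least $\|w_{j+1}\|-2\eta$. The other part has norm at most $\|w_j\|+\eta$. Hence $\|w_{j+1}\|\le\|w_j\|+5\eta$, and every row has norm at most $5k\eta$. ∎

### 5.4 Construction of the Instance

Fix a sufficiently large integer $\theta\le\Lambda^{O(1)}$. For each item $s$, form a matrix $R_s$ with $k$ columns by stacking the following rows and dividing by $\theta$:

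- for $f=1,\dots,5$, the *$f$-check rows* $2(I-\Pi_f)$;
- for each data class $i$, a root of $P_{s,i}$, whose rows belong to class $i$;
- as *padding rows*, a root of the dominant matrix $\theta^2I-4\sum_{f=1}^5(I-\Pi_f)-\sum_iP_{s,i}$.

Form $C_s$ in the same way from the $Q_{s,i}$, without check rows, padding with a root of $\theta^2I-\sum_iQ_{s,i}$. Then
$$R_s^\top R_s=C_s^\top C_s=I_k.$$
Let $M$ be the block diagonal matrix with blocks $R_sC_s^\top$, and put $\alpha=k+\alpha_0/\theta^4$.

The *item rows* and *item columns* of the instance are those of $M$. They inherit their classes from the rows of the $R_s$ and the $C_s$. We add $k$ frame rows and six frame blocks of $k$ columns each, numbered $0,\dots,5$. The weights use integers $\Theta,\Gamma\le\Lambda^{O(1)}$, which are chosen in Section 5.6.

| Rows | Columns | Weight $W_{ab}$ | Target |
|---|---|---|---|
| frame | frame block $f$ | $\Gamma$ | $\Pi_f$ |
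| frame | item | $\Theta$ | $0$ |
| item | frame block $0$ | $\Theta$ | $0$ |
| item | frame block $f\ge1$ | $\Theta$ on $f$-check rows, otherwise $0$ | $0$ |
| item | item | $\omega_{ij}$ between data classes $i,j$, otherwise $1$ | $(\Theta^2+\alpha/k)M_{ab}/W_{ab}^2$ |

In the type model, $W$ has $u+7=r$ types. In the rank model, its item part has rank at most $2g+1$. The frame rows add at most one to the rank and the frame columns at most six, so $W$ has rank at most $2g+8\le r$.

Write a solution as $B=UV^\top$. Let $U_\star$ and $V^0,\dots,V^5$ be its frame parts, and let $U_s,V_s$ be the parts belonging to item $s$. Let $U_{s,f}$ consist of the $f$-check rows of $U_s$. Put $X_s=R_s^\top U_s$ and $Y_s=C_s^\top V_s$.

Say that the frame is *exact* if $U_\star=I$ and $V^f=\Pi_f$ for all $f$. Let $K=\sum W_{ab}^2A_{ab}^2$ and $\mathcal Q=\sum W_{ab}^2B_{ab}^2$, both summed over item rows and item columns.

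**Lemma 5.6.** *If the frame is exact, then $\mathrm{cost}(B)=K+\Theta^2\mathcal H+\mathcal G$, where*
$$\mathcal H=\sum_s\Big(\|U_s-R_sX_s\|^2+\|V_s-C_sY_s\|^2+\|X_s-Y_s\|^2+\sum_{f=1}^5\|U_{s,f}\Pi_f\|^2\Big),$$
$$\mathcal G=\mathcal Q-\frac{2\alpha}k\sum_s\langle X_s,Y_s\rangle.$$
*If moreover $U_s=x_sR_s$ and $V_s=x_sC_s$ for real numbers $x_s$, and $z_s=x_s^2$, then $\mathcal H=0$ and*
$$\mathcal G=-\alpha+\alpha(|z|-1)^2+\alpha_1\theta^{-4}F(z).\tag{4}$$

*Proof.* We have $\langle R_sC_s^\top,U_sV_s^\top\rangle=\langle X_s,Y_s\rangle$. So the last line of the table contributes
$$K+\mathcal Q-2(\Theta^2+\alpha/k)\sum_s\langle X_s,Y_s\rangle.$$
The other lines contribute $\Theta^2\sum_s\big(\|U_s\|^2+\|V_s\|^2+\sum_{f\ge1}\|U_{s,f}\Pi_f\|^2\big)$. The first claim follows from $\|U_s\|^2=\|U_s-R_sX_s\|^2+\|X_s\|^2$ and its analogue for $V_s$.

For the second claim, $X_s=Y_s=x_sI$ and $(I-\Pi_f)\Pi_f=0$, so $\mathcal H=0$. Split each squared weight as $1+(W_{ab}^2-1)$. Lemma 5.4 gives
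$$\mathcal Q=k|z|^2+\theta^{-4}\sum_{s,s'}z_sz_{s'}\sum_{i,j}(\omega_{ij}^2-1)\langle P_{s,i},Q_{s',j}\rangle=\alpha|z|^2+\alpha_1\theta^{-4}F(z).$$
Finally, $\sum_s\langle X_s,Y_s\rangle=k|z|$, which yields (4). ∎

We set $\tau=K-\alpha$. This number does not depend on $\Gamma$.

### 5.5 Completeness Analysis

Take $z$ from Lemma 5.3, and use the exact frame with $U_s=\sqrt{z_s}R_s$ and $V_s=\sqrt{z_s}C_s$. By Lemma 5.6, the cost is $\tau$.

### 5.6 Soundness Analysis

Suppose that the formula is unsatisfiable. There is an explicit $\gamma$ with $\Lambda^{-O(1)}\le\gamma\le1$ such that
$$\alpha(|z|-1)^2+\alpha_1\theta^{-4}F(z)\ge4\gamma\qquad\text{for all }z\ge0.\tag{5}$$
Indeed, if $|z|\le1/2$, the first term is at least $1/4$. Otherwise, apply Lemma 5.3 to $z/|z|$.

Assume for contradiction that some $B=UV^\top$ has cost at most $\tau+\gamma$. The choice of $\Theta$ in Step 3 does not involve $\Gamma$, so we fix $\Theta$ first and $\Gamma$ afterwards. We take $\Theta$ large enough that $\tau\ge0$.

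**Step 1: Making the Frame Exact.** We have $\|U_\star(V^0)^\top-I\|\le\sqrt{\tau+1}/\Gamma$. For large $\Gamma$ this is at most $1/2$, so $U_\star$ is invertible. Changing the factorization of $B$, we may assume that $U_\star=I$. Then $\|V^f-\Pi_f\|\le\sqrt{\tau+1}/\Gamma$ for all $f$.

The third line of the table now bounds the norm of the item part of $U$ by $2\sqrt{\tau+1}$. Replace every $V^f$ by $\Pi_f$. This removes the cost of the first line and changes the remaining cost by at most $\mathrm{poly}(\Theta,\tau+1)/\Gamma$. We choose $\Gamma$ so that this is at most $\gamma$. By Lemma 5.6,
$$\Theta^2\mathcal H+\mathcal G\le-\alpha+2\gamma.\tag{6}$$

**Step 2: Bounding the Solution.** Put $\xi_s=\langle X_s,Y_s\rangle=\mathrm{tr}(X_sY_s^\top)$. All weights between item rows and item columns are at least one, so
$$\mathcal Q\ge\sum_s\|U_sV_s^\top\|^2\ge\sum_s\|X_sY_s^\top\|^2\ge\frac1k\sum_s\xi_s^2.$$
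Hence $\mathcal G\ge\frac1k\sum_s\big((\xi_s-\alpha)^2-\alpha^2\big)$. With (6), this bounds $\Theta^2\mathcal H$ and every $|\xi_s|$ by $\Lambda^{O(1)}$. Since $\|U_s\|^2+\|V_s\|^2\le\mathcal H+2\xi_s$, the item parts of $U$ and $V$ also have norm $\Lambda^{O(1)}$. None of these bounds depends on $\Theta$ or $\Gamma$.

**Step 3: Rounding to Scalars.** The matrix $U_{s,f}$ is within $\sqrt{\mathcal H}$ of $(2/\theta)(I-\Pi_f)X_s$, and $\|U_{s,f}\Pi_f\|\le\sqrt{\mathcal H}$. Therefore
$$\|(I-\Pi_f)X_s\Pi_f\|\le\theta\sqrt{\mathcal H}.$$
Let $x_s=(X_s)_{11}$. By Lemma 5.5 and the definition of $\mathcal H$, the pair $(U_s,V_s)$ is within $\Lambda^{O(1)}/\Theta$ of $(x_sR_s,x_sC_s)$.

The polynomial $\mathcal G$ has degree four and does not depend on $\Theta$. Its number of variables and its coefficients are bounded by $\Lambda^{O(1)}$. By Step 2, passing to the pairs $(x_sR_s,x_sC_s)$ changes its value by at most $\Lambda^{O(1)}/\Theta$. We choose $\Theta$ so that this is at most $\gamma$. By (6), the new value is at most $-\alpha+3\gamma$. This contradicts (4) and (5).

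Thus $\mathrm{OPT}\ge\tau+\gamma$. Put $\delta=\gamma/3$. All dimensions, numerators, and denominators in the instance are bounded by $\Lambda^{O(1)}$, and so is $\tau$. For a large enough $c_1$ we have $\Lambda^{-c_1}\tau\le\gamma/3$, and Theorem 5.2 follows. ∎

## 6 Matching Algorithms: Proofs of Theorem 1.2 and Corollary 1.5

We may assume that $W\ne0$.

**Lemma 6.1.** *Let $d=\mathrm{rank}(W\circ W)$, and let $S,T$ be rational matrices with at most $M$ columns. One can find rational matrices $\hat U,\hat V$ with $k$ columns such that $\mathrm{cost}(S\hat U\hat V^\top T^\top)$ is within $\delta$ of its infimum. The time is $(2Mk)^{O(dk^2)}$ times a polynomial in the bit length of $A,W,S,T,\delta$.*

*Proof.* Gaussian elimination gives rational vectors with $W\circ W=\sum_{\mu=1}^dx_\mu y_\mu^\top$. For $U=S\hat U$ and $V=T\hat V$,
$$\mathrm{cost}(UV^\top)=\sum_{\mu=1}^d\big\langle U^\top\mathrm{diag}(x_\mu)U,\ V^\top\mathrm{diag}(y_\mu)V\big\rangle-2\langle W\circ W\circ A,\,UV^\top\rangle+\|W\circ A\|^2.$$
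This is a polynomial of degree two in $dk(k+1)+1$ quadratic polynomials of at most $2Mk$ variables. After clearing denominators, Theorem 3.2 decides whether the cost takes a given rational value.

By continuity, the cost takes every value that is above its infimum and at most $\|W\circ A\|^2$. Bisection on $[0,\|W\circ A\|^2]$ therefore finds an attained value within $\delta/2$ of the infimum, together with a real univariate representation of a point attaining it.

The logarithm of the norm of this point is bounded by a polynomial in the size of the representation. The cost has degree four. So rounding the point to polynomially many bits, in that size and the input length, changes the cost by at most $\delta/2$. ∎

*Proof of Corollary 1.5.* If $W$ has rank at most $r$, then $W\circ W$ has rank at most $r^2$. The algorithm is Lemma 6.1 with identity matrices for $S$ and $T$. The lower bound is Theorem 5.1 in the rank model, with $r,k$ fixed and $\ell=\lceil t/(r^2k^2)\rceil$. ∎

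*Proof of Theorem 1.2.* The types divide $A$ into at most $r^2$ blocks $A_{ij}$, each with a constant weight $w_{ij}$. Put $m=k+\lceil16k/\varepsilon\rceil$. Choose a rational $\eta>0$ of polynomial bit length with $16k\eta^2\sum_{i,j}w_{ij}^2\le\delta/2$.

By approximate singular value decomposition, compute in polynomial time rational matrices $A'_{ij}$ of rank at most $m$ such that
$$\|A_{ij}-A'_{ij}\|_{\rm op}\le\sigma_{m+1}(A_{ij})+\eta.$$
Let $\mathcal S_i$ be the span of the columns of all $A'_{ij}$ with first index $i$. Let $\mathcal T_j$ be the span of the rows of all $A'_{ij}$ with second index $j$. Each has dimension at most $rm$.

Take any $B$ of rank at most $k$. Project its columns orthogonally onto $\bigoplus_i\mathcal S_i$ and its rows onto $\bigoplus_j\mathcal T_j$. The result $\tilde B$ has rank at most $k$.

On block $(i,j)$, this operation is an orthogonal projection $\mathcal P$ for the Frobenius inner product, and it fixes $A'_{ij}$. Write $Z^\perp=Z-\mathcal PZ$. Since $B_{ij}^\perp$ has rank at most $2k$, Pythagoras and the Eckart–Young theorem give
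$$\|A_{ij}-\tilde B_{ij}\|^2-\|A_{ij}-B_{ij}\|^2=\|A_{ij}^\perp\|^2-\|A_{ij}^\perp-B_{ij}^\perp\|^2\le2k\|A_{ij}^\perp\|_{\rm op}^2.$$
As $A_{ij}^\perp=(A_{ij}-A'_{ij})^\perp$, we have $\|A_{ij}^\perp\|_{\rm op}\le2(\sigma_{m+1}(A_{ij})+\eta)$. Eckart–Young also gives $(m-k)\,\sigma_{m+1}(A_{ij})^2\le\|A_{ij}-B_{ij}\|^2$. The displayed difference is thus at most
$$16k\,\sigma_{m+1}(A_{ij})^2+16k\eta^2\le\varepsilon\|A_{ij}-B_{ij}\|^2+16k\eta^2.$$
Multiplying by $w_{ij}^2$ and summing yields $\mathrm{cost}(\tilde B)\le(1+\varepsilon)\,\mathrm{cost}(B)+\delta/2$.

Now apply Lemma 6.1 with tolerance $\delta/2$, taking for $S$ and $T$ rational bases of $\bigoplus_i\mathcal S_i$ and $\bigoplus_j\mathcal T_j$. Here $M\le r^2m=O(r^2k/\varepsilon)$. Also $d\le r$, because $W\circ W$ has at most $r$ distinct rows. The output has cost at most $(1+\varepsilon)\mathrm{OPT}+\delta$, and the running time is $(rk/\varepsilon)^{O(rk^2)}L^{O(1)}$. ∎

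## References

[Bar93] A. Barvinok. Feasibility testing for systems of real quadratic equations. *Discrete Comput. Geom.*, 1993.

[Beh46] F. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA*, 1946.

[BPR06] S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, second edition, 2006.

[BRW21] A. Bhaskara, A. K. Ruwanpathirana, and M. Wijewardena. Additive error guarantees for weighted low rank approximation. *ICML*, 2021.

[BWZ19] F. Ban, D. Woodruff, and Q. Zhang. Regularized weighted low rank approximation. *NeurIPS*, 2019.

[CEMMP15] M. Cohen, S. Elder, C. Musco, C. Musco, and M. Persu. Dimensionality reduction for k-means clustering and low rank approximation. *STOC*, 2015.

[CKSS26] V. Cohen-Addad, Karthik C. S., D. Saulpic, and C. Schwiegelshohn. Near-optimal bounds for parameterized Euclidean k-means. arXiv:2603.28268, 2026.

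[CW90] D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.*, 1990.

[GG11] N. Gillis and F. Glineur. Low-rank matrix approximation with weights or missing data is NP-hard. *SIAM J. Matrix Anal. Appl.*, 2011.

[GP70] I. Gelfand and V. Ponomarev. Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space. *Colloq. Math. Soc. János Bolyai* 5, Tihany, 1970.

[GP05] D. Grigoriev and D. Pasechnik. Polynomial-time computing over quadratic maps I: sampling in real algebraic sets. *Comput. Complexity*, 2005.

[GWC19] A. Gabizon, Z. Williamson, and O. Ciobotaru. PLONK: Permutations over Lagrange-bases for oecumenical noninteractive arguments of knowledge. IACR ePrint 2019/953.

[GZ79] K. R. Gabriel and S. Zamir. Lower rank approximation of matrices by least squares with any choice of weights. *Technometrics*, 1979.

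[IP01] R. Impagliazzo and R. Paturi. On the complexity of k-SAT. *J. Comput. Syst. Sci.*, 2001.

[IPZ01] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.

[KM26] Karthik C. S. and D. Minzer. Almost optimal lower bounds under Almost ETH for approximating Euclidean k-means. arXiv:2611.14892, 2026.

[Min26] Efficient algorithms for minrank and index coding for low-treewidth graphs. arXiv:2612.09939, 2026.

[MMW21] C. Musco, C. Musco, and D. Woodruff. Simple heuristics yield provable algorithms for masked low-rank approximation. *ITCS*, 2021.

[MS65] T. Motzkin and E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.*, 1965.

[Pee96] R. Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. *Combinatorica*, 1996.

[PW10] M. Pătraşcu and R. Williams. On the possibility of faster SAT algorithms. *SODA*, 2010.

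[RSW16] I. Razenshteyn, Z. Song, and D. Woodruff. Weighted low rank approximations with provable guarantees. *STOC*, 2016.

[Sch78] T. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.

[Shi16] Y. Shitov. How hard is the tensor rank? arXiv:1611.01559, 2016.

[SJ03] N. Srebro and T. Jaakkola. Weighted low-rank approximations. *ICML*, 2003.

[Tov84] C. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.*, 1984.

[VB81] L. Valiant and G. Brebner. Universal schemes for parallel communication. *STOC*, 1981.

[WY24] D. Woodruff and T. Yasuda. Reweighted solutions for weighted low rank approximation. *ICML*, 2024.
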